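\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Random walks with nonlinear spatio-temporal drift]{A short proof of the limit theorem for random walks with nonlinear spatio-temporal drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random walks in $\R^d$ whose drift at position $s$ and time $n$ is $n^{-\beta}\|s\|^{\alpha-1}s$ and whose increments are bounded in $L^p$ for some $p>2$. Ngoc and Nguyen showed that such a walk has a Gaussian limit above the line $\alpha=2\beta-1$, converges to the stationary law of a diffusion on this line, and localizes on a sphere under it. We give a short proof of the whole theorem, based on a Taylor expansion of one step. A single telescoping sum treats the first two regimes. In the third, two explicit test functions replace stochastic approximation and non-convergence theorems. They also give a polynomial rate and a limiting direction.
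\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Description of the model and main results}
Consider random vectors $X_1,X_2,\ldots$ in $\R^d$, possibly dependent, and put
$$S_n:=X_1+\cdots+X_n,\qquad \F_n:=\sigma(X_1,\ldots,X_n).$$
We write $\langle\cdot,\cdot\rangle$ for the scalar product and $\|\cdot\|$ for the Euclidean norm and the associated operator norms. In a \textbf{random walk with spatio-temporal drift}, as defined by Ngoc and Nguyen~\cite{NN}, the conditional mean of $X_{n+1}$ is a function of $S_n$ and $n$, and its conditional second moments are asymptotically constant.

Drifts of the form $\rho s^\alpha/n^\beta$ on the half-line go back to Menshikov and Volkov~\cite{MV}, who studied recurrence and transience; see also~\cite{NN2}. The exponents $(\alpha,\beta)=(-1,0)$ give Lamperti's problem~\cite{La}, and $(1,1)$ gives the drift of the elephant random walk~\cite{ST}. For one-dimensional diffusions with such drifts, the long-time behavior was classified by Gradinaru and Offret~\cite{GO}. The multidimensional discrete setting of~\cite{NN} is the following.

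\begin{assumption}\label{as.moment}
There is $p>2$ such that $\sup_{n\ge1}\E\|X_n\|^p<\infty$.
\end{assumption}

\begin{assumption}\label{as.drift}
Let $H(s):=\|s\|^{\alpha-1}s$, with $H(0):=0$, where $0<\alpha\le\beta\le1$. For some deterministic positive definite matrix $\Sigma$ and all $n\ge1$,
$$\E[X_{n+1}\mid\F_n]=n^{-\beta}H(S_n),\qquad \E[X_{n+1}X_{n+1}^\top\mid\F_n]=\Sigma.$$
\end{assumption}

Our purpose is to give a simpler proof of the next result, which is Theorem~1.1 of~\cite{NN}. The condition $\E X_1=0$ imposed there will not be needed.

\begin{theorem}[Ngoc--Nguyen]\label{thm.main}
Under Assumptions~\ref{as.moment} and~\ref{as.drift}, the following hold.
\begin{itemize}
\item[a.] \textbf{Above the critical line.} If $\alpha<2\beta-1$, the law of $S_n/\sqrt n$ tends weakly to $\mathcal N(0,\Sigma)$.
\item[b.] \textbf{On the critical line.} If $\alpha=2\beta-1<1$, the equation
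$$\mathrm{d} Z_t=\bigl(-\tfrac12Z_t+H(Z_t)\bigr)\rmd t+\Sigma^{1/2}\rmd B_t,$$
where $B$ is a standard Brownian motion, has exactly one stationary distribution $\pi$, and the law of $S_n/\sqrt n$ tends weakly to $\pi$. When $d=1$, $\pi$ has a density proportional to
$$q(x):=\exp\Bigl(-\Sigma^{-1}\Bigl(\frac{x^2}{2}-\frac{2}{1+\alpha}|x|^{1+\alpha}\Bigr)\Bigr).$$
\item[c.] \textbf{Under the critical line.} If $\alpha>2\beta-1$ and $\beta<1$, then almost surely
$$n^{-\gamma}\|S_n\|\to r,\qquad\text{where }\gamma:=\frac{1-\beta}{1-\alpha}\text{ and } r:=\gamma^{-1/(1-\alpha)}.$$
\end{itemize}
\end{theorem}

We call a law \emph{stationary} if some weak solution has this law at all times. The proof shows that every weak solution started from $\pi$ does so. Under the critical line it also gives more than is stated in~\cite{NN}.

\begin{proposition}\label{prop.extra}
In case \textup{(c)} there is $\delta>0$ such that, almost surely, $n^{-\gamma}\|S_n\|=r+O(n^{-\delta})$ and the vector $n^{-\gamma}S_n$ converges.
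\end{proposition}

The paper~\cite{NN} also contains separate results on linear drifts $As/n$. We do not discuss those here.

\subsection{Structure of the paper and strategies of proofs}
The proofs occupy Section~\ref{sec.proof}. They start from Lemma~\ref{lem.step}, which expands $\E\varphi(S_k/L)$ over one step at an arbitrary scale $L$.

\begin{itemize}
\item Above and on the critical line, we take $L=\sqrt n$ and work only with expectations of test functions. We smooth the drift and telescope along the backward Kolmogorov equation of the smoothed diffusion. One gradient bound, uniform in the smoothing, controls the smoothing error and shows that the starting point is forgotten. Convergence of the walk and existence and uniqueness of $\pi$ then follow together. In~\cite{NN}, part~(a) uses the Robbins--Siegmund theorem and a martingale central limit theorem. Part~(b) uses tightness in Skorokhod space, a martingale problem, Gaussian density bounds and Harris' theorem. None of these is needed here.

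The telescoping is the Lindeberg--Trotter method~\cite{Tro}. Our version is closest to that of Bena\"im, Bouguet and Cloez~\cite{BBC}, who treat Markov chains whose limiting semigroup preserves smoothness. Smoothing of H\"older coefficients is used in weak error analysis, for instance in~\cite{KM}. The gradient bound is known in much greater generality~\cite{PW,Eb}. We include a proof, by the reflection coupling of Lindvall and Rogers~\cite{LR} and a concave distance as in Chen and Wang~\cite{CW} and Eberle~\cite{Eb}.

\item Under the critical line, the proof in~\cite{NN} first shows that $n^{-\gamma}\|S_n\|$ tends to $0$ or $r$. It then excludes $0$ by adapting a theorem of Raimond and Tarr\`es~\cite{RT}. We avoid this dichotomy. Along any nonzero solution of $\dot s=t^{-\beta}H(s)$, the quantity $\|s\|^{1-\alpha}$ grows at rate $(1-\alpha)t^{-\beta}$, whatever the position. We therefore compute the increments of $\|S_k\|^{1-\alpha}$, smoothed at a scale $L$ between $n^{\beta/(1+\alpha)}$ and $\sqrt n$. The only delicate error is the time spent within distance about $L$ of the origin. Lemma~\ref{lem.step}, applied to $(1+\|y\|^2)^{-1}$, shows that this time is negligible.

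Passing to a power with constant drift is a standard device for Lamperti's problem; see Menshikov and Wade~\cite{MW}. Trevisan~\cite{Tre} used the second-order term of a smoothed absolute value to force escape from the origin, in the one-dimensional zero-noise problem for the field $H$. The threshold $n^{\beta/(1+\alpha)}$ also appears in~\cite{NN2}.
\end{itemize}

Appendix~\ref{app.sde} records the two textbook facts on stochastic differential equations that we use. No result of~\cite{NN} is used.

\subsection*{AI disclosure}
The proofs and the text were produced by an AI model.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}
In all three regimes we have $0<\alpha<1$. By lowering $p$ we may assume that $2<p\le3$. Put $\sigma^2:=\tr\Sigma>0$. Constants $C$ may change from line to line and may depend on the law of the walk. For $\varphi\in C^3(\R^d)$ and $\lambda\ge0$, define
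$$N(\varphi):=\max_{1\le j\le3}\|\nabla^j\varphi\|_\infty,\qquad
\A_\lambda\varphi:=\lambda\langle H,\nabla\varphi\rangle+\tfrac12\tr(\Sigma\nabla^2\varphi).$$

\begin{lemma}\label{lem.step}
Let $N(\varphi)<\infty$, $k\ge1$, $L>0$ and $\lambda=L^{1+\alpha}k^{-\beta}$. Then
$$\bigl|\E\varphi(S_{k+1}/L)-\E\varphi(S_k/L)-L^{-2}\,\E\A_\lambda\varphi(S_k/L)\bigr|\le CN(\varphi)L^{-p}.$$
\end{lemma}

\begin{proof}
By Taylor's formula,
$$\bigl|\varphi(y+z)-\varphi(y)-\langle\nabla\varphi(y),z\rangle-\tfrac12z^\top\nabla^2\varphi(y)z\bigr|
\le N(\varphi)\min\{\|z\|^2,\|z\|^3\}\le N(\varphi)\|z\|^p.$$
Take $y=S_k/L$ and $z=X_{k+1}/L$. Since $H(Ly)=L^\alpha H(y)$, the assumptions give $\E[z\mid\F_k]=L^{-2}\lambda H(y)$, $\E[zz^\top\mid\F_k]=L^{-2}\Sigma$ and $\E\|z\|^p\le CL^{-p}$.
\end{proof}

\subsection{Above and on the critical line}
Here $\beta\ge(1+\alpha)/2$. Let $G_n:=S_n/\sqrt n$ and $\kappa_n:=n^{(1+\alpha)/2-\beta}\le1$. The limit $\kappa$ of $\kappa_n$ is $0$ in case~(a) and $1$ in case~(b). Set $b(x):=-x/2+\kappa H(x)$, and let $\Lg:=\A_\kappa-\frac12\langle x,\nabla\rangle$ be the generator of
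\begin{equation}\label{eq.sde}
\mathrm{d} Z_t=b(Z_t)\rmd t+\Sigma^{1/2}\rmd B_t.
\end{equation}

\begin{lemma}\label{lem.gen}
We have $\sup_n\E\|G_n\|^2<\infty$. Moreover, there is a sequence $\omega_n\to0$ such that, whenever $N(\varphi)<\infty$,
$$\Bigl|\E\varphi(G_{n+1})-\E\varphi(G_n)-\frac1n\E\Lg\varphi(G_n)\Bigr|\le N(\varphi)\frac{\omega_n}{n}.$$
\end{lemma}

\begin{proof}
Expanding the square and using Jensen's inequality,
$$\E\|S_{n+1}\|^2-\E\|S_n\|^2=2\kappa_n\E\|G_n\|^{1+\alpha}+\sigma^2\le2\bigl(\E\|G_n\|^2\bigr)^{(1+\alpha)/2}+\sigma^2.$$
Choose $M\ge\E\|S_1\|^2$ with $2M^{(1+\alpha)/2}+\sigma^2\le M$. Then $\E\|S_n\|^2\le Mn$ by induction.

For the second claim we may assume $N(\varphi)=1$. Put $\tilde\varphi(x):=\varphi\bigl(x\sqrt{n/(n+1)}\bigr)$, so that $\varphi(G_{n+1})=\tilde\varphi(S_{n+1}/\sqrt n)$. Lemma~\ref{lem.step} with $k=n$ and $L=\sqrt n$ gives
$$\E\varphi(G_{n+1})=\E\tilde\varphi(G_n)+n^{-1}\E\A_{\kappa_n}\tilde\varphi(G_n)+O(n^{-p/2}).$$
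Since $\sqrt{n/(n+1)}=1-1/(2n)+O(n^{-2})$ and $\|H(x)\|\le1+\|x\|$, we have, uniformly in $x$ and $\varphi$,
\begin{align*}
\tilde\varphi(x)&=\varphi(x)-\tfrac1{2n}\langle x,\nabla\varphi(x)\rangle+O\bigl(n^{-2}(1+\|x\|^2)\bigr),\\
\A_{\kappa_n}\tilde\varphi(x)&=\A_\kappa\varphi(x)+O\bigl((n^{-1}+|\kappa_n-\kappa|)(1+\|x\|^2)\bigr).
\end{align*}
By the moment bound, we can take $\omega_n=C(n^{1-p/2}+|\kappa_n-\kappa|)$.
\end{proof}

We next smooth the drift. The field $H$ satisfies
\begin{equation}\label{eq.holder}
\|H(x)-H(y)\|\le5\|x-y\|^\alpha.
\end{equation}
Indeed, if $\|x\|\le2\|x-y\|$, this follows from $\|H(z)\|=\|z\|^\alpha$. Otherwise every $z$ on the segment $[x,y]$ has $\|z\|\ge\|x-y\|$, and we use $\|\nabla H(z)\|\le\|z\|^{\alpha-1}$.

For $\eps>0$, let $H_\eps$ be the convolution of $H$ with a smooth probability density supported in the ball of radius $\eps$ about $0$. Then $H_\eps$ also satisfies~\eqref{eq.holder}, its derivatives of each order $j\ge1$ are bounded, and $\|H-H_\eps\|_\infty\le5\eps^\alpha$. Let $Z^{\eps,x}$ be the solution, started at $x$, of~\eqref{eq.sde} with $b$ replaced by $b_\eps(x):=-x/2+\kappa H_\eps(x)$. Let $\Lg_\eps$ be its generator. For $f\in C_c^\infty(\R^d)$, put
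$$u^\eps_t(x):=\E f(Z^{\eps,x}_t).$$
In the rest of this subsection, $C$ may depend on $f$, but not on $\eps$ or on time parameters.

\begin{lemma}\label{lem.grad}
There is $c\in(0,1)$ such that $\|\nabla u_t^\eps\|_\infty\le Ce^{-ct}$ for all $\eps>0$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $x\ne y$ and $Y:=Z^{\eps,x}$. Define $Y'$ by $Y'_0=y$ and
$$\mathrm{d} Y'_t=b_\eps(Y'_t)\rmd t+\Sigma^{1/2}(I-2v_tv_t^\top)\rmd B_t$$
until the time $\tau$ at which it meets $Y$, where
$$\rho_t:=\|\Sigma^{-1/2}(Y_t-Y_t')\|,\qquad v_t:=\rho_t^{-1}\Sigma^{-1/2}(Y_t-Y_t').$$
Set $Y'=Y$ after $\tau$. The matrix $I-2v_tv_t^\top$ is orthogonal, so $Y'$ has the law of $Z^{\eps,y}$ by L\'evy's characterization. The noise in $\Sigma^{-1/2}(Y-Y')$ is radial, so It\^o's formula gives, before $\tau$,
$$\mathrm{d}\rho_t=\bigl\langle v_t,\Sigma^{-1/2}(b_\eps(Y_t)-b_\eps(Y'_t))\bigr\rangle\rmd t+2\langle v_t,\mathrm{d} B_t\rangle.$$
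By~\eqref{eq.holder} for $H_\eps$, the drift is at most $-\rho_t/2+C\rho_t^\alpha\le K-\rho_t/4$, with $K\ge1$ independent of $\eps$.

Let $A:=e^{8K^2}$ and $h(\rho):=\rho+A(1-e^{-K\rho})$. Then $h'>0$, $\rho\le h(\rho)\le(1+AK)\rho$, and
$$2h''(\rho)+(K-\rho/4)h'(\rho)\le K-\rho/4-AK^2e^{-K\rho}\le-\rho/8.$$
The last inequality holds because $K\le\rho/8$ when $\rho\ge8K$, and $K\le AK^2e^{-K\rho}$ otherwise. Hence $e^{ct}h(\rho_t)$ is a supermartingale for $c:=1/(8+8AK)$. It follows that
\[|u^\eps_t(x)-u^\eps_t(y)|\le C\,\E h(\rho_t)\le Ce^{-ct}\|x-y\|.\qedhere\]
\end{proof}

The walk and the diffusion~\eqref{eq.sde} can now be compared with the same function $u_T^\eps$.

\begin{lemma}\label{lem.compare}
Let $\eps,T>0$ and $m=m(n):=\lceil e^{-T}n\rceil$. Then
\begin{equation}\label{eq.cmp.walk}
\limsup_{n\to\infty}|\E f(G_n)-\E u_T^\eps(G_m)|\le C\eps^\alpha,
\end{equation}
and every weak solution $Z$ of~\eqref{eq.sde} satisfies
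\begin{equation}\label{eq.cmp.sde}
|\E f(Z_T)-\E u_T^\eps(Z_0)|\le C\eps^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u^\eps$. By Proposition~\ref{prop.sde}(ii), we have $\partial_tu_t=\Lg_\eps u_t$, and $N(u_t)$, $\|\partial_tu_t\|_\infty$ and $\|\partial^2_tu_t\|_\infty$ are bounded for $t\in[0,T]$. By Lemma~\ref{lem.grad},
\begin{equation}\label{eq.defect}
\|\Lg u_t-\partial_tu_t\|_\infty=\|\langle b-b_\eps,\nabla u_t\rangle\|_\infty\le C\eps^\alpha e^{-ct}.
\end{equation}
It\^o's formula for $u_{T-t}(Z_t)$, together with~\eqref{eq.defect}, gives~\eqref{eq.cmp.sde}.

For the walk, let $s_k:=\log(n/k)\in[0,T]$ for $m\le k\le n$. Then $s_k-s_{k+1}=1/k+O(k^{-2})$. Lemma~\ref{lem.gen} and Taylor's formula in time give, for $m\le k<n$,
\begin{align*}
\E u_{s_{k+1}}(G_{k+1})-\E u_{s_{k+1}}(G_k)&=k^{-1}\bigl(\E\Lg u_{s_{k+1}}(G_k)+o(1)\bigr),\\
\E u_{s_k}(G_k)-\E u_{s_{k+1}}(G_k)&=k^{-1}\bigl(\E\,\partial_tu_{s_{k+1}}(G_k)+o(1)\bigr).
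\end{align*}
Here $o(1)\to0$ as $n\to\infty$, uniformly in $k$, with $\eps$ and $T$ fixed. Subtract, sum over $k$, and use~\eqref{eq.defect} and $\sum_{k=m}^{n-1}k^{-1}\le T+1$. This yields
$$|\E f(G_n)-\E u_{s_m}(G_m)|\le C\eps^\alpha\sum_{k=m}^{n-1}\frac1k\Bigl(\frac{k+1}{n}\Bigr)^{c}+o(1)\le\frac{2C}{c}\,\eps^\alpha+o(1).$$
Since $s_m\to T$, we have $\|u_{s_m}-u_T\|_\infty\to0$, and~\eqref{eq.cmp.walk} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a) and (b)]
\emph{Convergence.} By Lemma~\ref{lem.grad},
\begin{equation}\label{eq.flat}
|u_T^\eps(x)-u_T^\eps(0)|\le Ce^{-cT}\|x\|.
\end{equation}
As $\E\|G_m\|$ is bounded, \eqref{eq.cmp.walk} gives
$$\limsup_{n\to\infty}|\E f(G_n)-u_T^\eps(0)|\le C(\eps^\alpha+e^{-cT}).$$
The right side is arbitrarily small and $u_T^\eps(0)$ does not depend on $n$. Thus $\E f(G_n)$ is a Cauchy sequence for each $f\in C_c^\infty(\R^d)$. The laws of $G_n$ are tight by Lemma~\ref{lem.gen}, so they converge weakly to a probability measure $\pi$.

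\emph{Stationarity.} Letting $n\to\infty$ in~\eqref{eq.cmp.walk} gives $|\pi(f)-\pi(u_T^\eps)|\le C\eps^\alpha$. Let $Z$ be any weak solution with initial law $\pi$; one exists by Proposition~\ref{prop.sde}(i). By~\eqref{eq.cmp.sde}, $|\E f(Z_T)-\pi(f)|\le C\eps^\alpha$ for all $\eps$. Hence $Z_T$ has law $\pi$ for all $T$.

\emph{Uniqueness.} If $\pi'$ is also stationary, then~\eqref{eq.cmp.sde} gives
$$|\pi(f)-\pi'(f)|\le C\eps^\alpha+|\pi(u_T^\eps)-\pi'(u_T^\eps)|.$$
The last term tends to $0$ as $T\to\infty$, by~\eqref{eq.flat} and bounded convergence. Letting $\eps\to0$ shows that $\pi'=\pi$.

\emph{Identification.} In case~(a), \eqref{eq.sde} is an Ornstein--Uhlenbeck equation with stationary law $\mathcal N(0,\Sigma)$, so $\pi=\mathcal N(0,\Sigma)$. In case~(b) with $d=1$, we have $\frac\Sigma2q'=bq$. Given $g\in C_c^\infty(\R)$, let $F$ be a primitive of $g/q$. Then $F$ is a bounded $C^2$ function and $\Lg F=\frac\Sigma2g'/q$. Stationarity and It\^o's formula give $\int(g'/q)\rmd\pi=0$. Thus the measure $q^{-1}\pi$ has distributional derivative zero, so it is a multiple of Lebesgue measure.
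\end{proof}

\subsection{Under the critical line}
Now $\beta<(1+\alpha)/2$, so we can fix $\theta$ with
$$\frac{\beta}{1+\alpha}<\theta<\frac12.$$
We study the walk on the block $n\le k\le2n$, using the notation
$$L:=n^\theta,\qquad Y_k:=S_k/L,\qquad\psi(y):=(1+\|y\|^2)^{-1}.$$
The first lemma bounds the time spent near the origin.

\begin{lemma}\label{lem.occupation}
There is $\eta>0$ such that $\sum_{k=n}^{2n-1}\E\psi(Y_k)\le Cn^{1-\eta}$ for all large $n$.
\end{lemma}

\begin{proof}
We have $N(\psi)<\infty$, $\nabla\psi=-2\psi^2y$ and $\nabla^2\psi=-2\psi^2I+8\psi^3yy^\top$. Therefore
$$\A_\lambda\psi(y)=\psi(y)^2\bigl(-2\lambda\|y\|^{1+\alpha}-\sigma^2+4\psi(y)\,y^\top\Sigma y\bigr).$$
Since $\psi(y)\,y^\top\Sigma y\le\sigma^2\min\{1,\|y\|^2\}\le\sigma^2\|y\|^{1+\alpha}$, it follows that
$$\A_\lambda\psi\le-\sigma^2\psi^2\qquad\text{whenever }\lambda\ge2\sigma^2.$$
As $\theta(1+\alpha)>\beta$, this applies to $\lambda=L^{1+\alpha}k^{-\beta}$ for all $k\le2n$ once $n$ is large. Summing Lemma~\ref{lem.step} over the block and using $0\le\psi\le1$, we get
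$$\sigma^2L^{-2}\sum_{k=n}^{2n-1}\E\psi(Y_k)^2\le1+CnL^{-p}.$$
Hence $\sum_k\E\psi(Y_k)^2\le Cn^{1-2\eta}$, where $2\eta:=\min\{1-2\theta,(p-2)\theta\}>0$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Define $D_k:=\|S_k\|^{1-\alpha}-k^{1-\beta}/\gamma$ and $2\delta:=\min\{\eta,\theta(1+\alpha)-\beta\}$. Note that $0<2\delta<1-\beta$.

\begin{lemma}\label{lem.block}
For all large $n$, we have $\E\max_{n\le\ell\le2n}|D_\ell-D_n|\le Cn^{1-\beta-2\delta}$.
\end{lemma}

\begin{proof}
Let $\varphi(y):=(1+\|y\|^2)^{(1-\alpha)/2}$. Its first and second derivatives are bounded, and
$$\langle H,\nabla\varphi\rangle=(1-\alpha)(1-\psi)^{(1+\alpha)/2}\in[1-\alpha-\psi,\;1-\alpha].$$
The variable $V_k:=L^{1-\alpha}\varphi(Y_k)=(L^2+\|S_k\|^2)^{(1-\alpha)/2}$ differs from $\|S_k\|^{1-\alpha}$ by at most $L^{1-\alpha}$. Write
$$X_{k+1}=k^{-\beta}L^\alpha H(Y_k)+U_{k+1},$$
so that $(U_{k+1})$ is a martingale difference sequence with $\E\|U_{k+1}\|^2\le\sigma^2$. Taylor's formula gives
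$$V_{k+1}-V_k=(1-\alpha)k^{-\beta}+L^{-\alpha}\langle\nabla\varphi(Y_k),U_{k+1}\rangle+R_k,$$
where
$$|R_k|\le n^{-\beta}\psi(Y_k)+CL^{-1-\alpha}\|X_{k+1}\|^2.$$
Sum over $n\le k<\ell$. The first terms add up to $(\ell^{1-\beta}-n^{1-\beta})/\gamma+O(1)$. We bound the martingale by Doob's $L^2$ inequality and the remainders by Lemma~\ref{lem.occupation}. This gives
$$\E\max_{n\le\ell\le2n}|D_\ell-D_n|\le C\bigl(L^{1-\alpha}+L^{-\alpha}\sqrt n+L^{-1-\alpha}n+n^{1-\beta-\eta}\bigr).$$
Because $L\le\sqrt n$, the first two terms are at most the third, which equals $n^{1-\theta(1+\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(c)]
By Lemma~\ref{lem.block}, the series
$$\sum_j2^{-j(1-\beta-\delta)}\max_{2^j\le\ell\le2^{j+1}}|D_\ell-D_{2^j}|$$
has finite expectation, so its terms are almost surely bounded. Adding over the dyadic blocks up to time $n$ gives $D_n=O(n^{1-\beta-\delta})$ almost surely. Since $\gamma(1-\alpha)=1-\beta$, this reads
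\begin{equation}\label{eq.rate}
\bigl(n^{-\gamma}\|S_n\|\bigr)^{1-\alpha}=\gamma^{-1}+O(n^{-\delta})\qquad\text{a.s.}
\end{equation}
In particular, $n^{-\gamma}\|S_n\|\to r$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.extra}]
The rate follows from~\eqref{eq.rate}. By the same estimate, almost surely and for large $n$, we have $S_{n+1}=(1+a_n)S_n+U_{n+1}$ with
$$a_n:=n^{-\beta}\|S_n\|^{\alpha-1}=\gamma/n+O(n^{-1-\delta}).$$
The bounded sequence $W_n:=n^{-\gamma}S_n$ therefore satisfies
$$W_{n+1}-W_n=(n+1)^{-\gamma}U_{n+1}+O(n^{-1-\delta}).$$
Since $\gamma>1/2$, the martingale $\sum_n(n+1)^{-\gamma}U_{n+1}$ is bounded in $L^2$. It converges almost surely, and hence so does $W_n$.
\end{proof}

\appendix
\section{Two results for stochastic differential equations}\label{app.sde}

\begin{proposition}\label{prop.sde}
Consider $\mathrm{d} Z_t=b(Z_t)\rmd t+\Sigma^{1/2}\rmd B_t$, with $\Sigma$ constant and positive definite, and let $\Lg$ be its generator.
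\begin{itemize}
\item[(i)] If $b$ is Borel measurable and grows at most linearly, there is a weak solution for every initial law.
\item[(ii)] Suppose that $b$ is smooth, with bounded derivatives of each order $j\ge1$. Let $Z^x$ be the solution started at $x$, let $f\in C_c^\infty(\R^d)$, and put $u_t(x):=\E f(Z_t^x)$. Then $\partial_tu_t=\Lg u_t$. Moreover, $\partial_t^ju$ and $\nabla^ju$ are continuous and bounded on $[0,T]\times\R^d$ for all $j\ge0$ and $T>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is the Girsanov construction in~\cite[Proposition~5.3.6 and the remark after it]{KS}, applied to $\Sigma^{-1/2}Z$.

For (ii), fix the Brownian path and differentiate $Z^x_t=x+\int_0^tb(Z_s^x)\rmd s+\Sigma^{1/2}B_t$ in $x$. By Gronwall's lemma and induction on the order, each derivative is bounded on $[0,T]$ by a deterministic constant. This gives the claim for $\nabla^ju$. Since $\Lg$ maps $C_c^\infty$ into itself, Dynkin's formula gives $\partial_t^ju_t(x)=\E(\Lg^jf)(Z_t^x)$, which is bounded and continuous. Finally, apply It\^o's formula to the right side of $u_{t+s}(x)=\E u_t(Z_s^x)$ and differentiate at $s=0$ to get $\partial_tu_t=\Lg u_t$.
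\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} M. Bena\"im, F. Bouguet and B. Cloez, \emph{Ergodicity of inhomogeneous Markov chains through asymptotic pseudotrajectories}, Ann. Appl. Probab. \textbf{27} (2017), 3004--3049.

\bibitem{CW} M.-F. Chen and F.-Y. Wang, \emph{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1239--1267.

\bibitem{Eb} A. Eberle, \emph{Reflection couplings and contraction rates for diffusions}, Probab. Theory Related Fields \textbf{166} (2016), 851--886.

\bibitem{GO} M. Gradinaru and Y. Offret, \emph{Existence and asymptotic behaviour of some time-inhomogeneous diffusions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 182--207.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian motion and stochastic calculus}, 2nd ed., Springer, 1991.

\bibitem{KM} V. Konakov and S. Menozzi, \emph{Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients}, arXiv:1604.00771.

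\bibitem{La} J. Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{MV} M. Menshikov and S. Volkov, \emph{Urn-related random walk with drift $\rho x^\alpha/t^\beta$}, Electron. J. Probab. \textbf{13} (2008), 944--960.

\bibitem{MW} M. V. Menshikov and A. R. Wade, \emph{Rate of escape and central limit theorem for the supercritical Lamperti problem}, Stochastic Process. Appl. \textbf{120} (2010), 2078--2099.

\bibitem{NN} N. P. N. Ngoc and T.-M. Nguyen, \emph{Limit theorems for random walks with spatio-temporal drift}, arXiv:2605.17725 (2026).

\bibitem{NN2} N. P. N. Ngoc and T.-M. Nguyen, \emph{Recurrence and transience of random walks with drift $\rho x^\alpha/t^\beta$}, arXiv:2609.11046 (2026).

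\bibitem{PW} E. Priola and F.-Y. Wang, \emph{Gradient estimates for diffusion semigroups with singular coefficients}, J. Funct. Anal. \textbf{236} (2006), 244--264.

\bibitem{RT} O. Raimond and P. Tarr\`es, \emph{Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes}, preprint (2023).

\bibitem{ST} G. M. Sch\"utz and S. Trimper, \emph{Elephants can always remember: exact long-range memory effects in a non-Markovian random walk}, Phys. Rev. E \textbf{70} (2004), 045101.

\bibitem{Tre} D. Trevisan, \emph{Zero noise limits using local times}, arXiv:1301.6510.

\bibitem{Tro} H. F. Trotter, \emph{An elementary proof of the central limit theorem}, Arch. Math. \textbf{10} (1959), 226--234.

\end{thebibliography}
\end{document}
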